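\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title{B\"ottcher coordinates in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F31; Secondary 30C65, 30D05}

\begin{abstract}
B\"ottcher's theorem conjugates a holomorphic function near a fixed critical point to a power of $z$. We determine what remains of it for uniformly quasiregular mappings in $\R^n$, $n\geq 3$. With no assumption on the branch set, we show that the iterates near a fixed branch point are asymptotic, on a set of scales of density one, to power maps built from crystallographic groups. This applies at infinity to every non-injective uniformly quasiregular mapping of polynomial type. We then give a necessary and sufficient condition for a quasiconformal conjugacy to a power map to exist, and examples in which there is not even a topological one.
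\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Two normal forms organize the dynamics of a polynomial of degree $d\geq 2$. At a repelling fixed point the polynomial is conjugate to a linear map, and the conjugacy extends to an entire function, the Poincar\'e linearizer. At infinity, B\"ottcher's theorem conjugates it to $z\mapsto z^d$, and the same theorem gives a normal form at every fixed critical point. See \cite{Milnor} for both.

In higher dimensions the role of rational functions is played by uniformly quasiregular (uqr) mappings, those whose iterates are all $K$-quasiregular for one $K$ \cite{IM}. The first normal form survives: Hinkkanen, Martin and Mayer \cite{HMM} linearized uqr mappings at attracting and repelling fixed points which are not branch points. Fletcher \cite{F} used this to attach Poincar\'e linearizers to uqr mappings of polynomial type, meaning that $f(x)\to\infty$ as $x\to\infty$, and studied their growth and their fast escaping sets. His arguments depend on the behaviour of $f$ near infinity. That point is a fixed branch point, and the information used there is a pair of H\"older estimates.

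To our knowledge, no counterpart of the second normal form has been available for $n\geq 3$. Rates of convergence to a fixed branch point are studied in \cite{FN}, and B\"ottcher coordinates for a family of planar quasiregular mappings in \cite{FF}. The basic examples in space are the power maps of Mayer \cite{Mayer}, see also \cite{FMac}. Recent constructions of quasiregular dynamical systems include \cite{BFN,FMar,MP2,Nicks}.

It is not evident that there should be a normal form at all. The branch set has no isolated points, and the measurable Riemann mapping theorem is not available. Moreover, uqr mappings are very flexible: by a theorem of Martin and Peltonen \cite{MP}, every quasiregular self-map of the sphere becomes uqr after composition with a quasiconformal map. We will show that a fixed branch point is nevertheless rigid. It always carries the geometry of a crystallographic group.

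\subsection{Power maps and statement of results}

Throughout, $n\geq 3$ and $\R^n_*=\R^n\setminus\{0\}$. We write $v=(v',v_n)\in\R^{n-1}\times\R$, and let affine maps of $\R^{n-1}$ act on $\R^n$ through the first factor. A crystallographic group is a discrete cocompact group of isometries of $\R^{n-1}$.

\begin{definition}
A quasiregular map $Z:\R^n\to\R^n_*$ is a \emph{Zorich map} if it induces a homeomorphism $\R^n/\Gamma\to\R^n_*$ for some crystallographic group $\Gamma$, and $Z(v)\to\infty$ as $v_n\to+\infty$. A \emph{power map} is a uqr map $Q$ satisfying
\[ Q\circ Z=Z\circ\hA,\qquad \hA(v)=(Av',\lambda v_n),\]
where $Z$ is a Zorich map and $A$ is a similarity of ratio $\lambda>1$ with $A\Gamma A^{-1}\subset\Gamma$.
\end{definition}

These are the analogues of $e^z$ and $z^d$. Write $i(x,f)$ for the local index and $B_f$ for the branch set. We say that $f$ has a \emph{branched fixed point at infinity of degree $d$} if $f$ is a uqr self-map of a neighbourhood of $\infty$ in $\R^n\cup\{\infty\}$, with $f(\infty)=\infty$ and $i(\infty,f)=d\geq 2$. We then put
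\[ \lambda=d^{1/(n-1)},\qquad M(r,f)=\max_{|x|=r}|f(x)|.\]
Every uqr map of polynomial type and degree $d\geq 2$ is an example. Any periodic branch point of a uqr map is reduced to this case by iterating and changing coordinates.

Our main result needs no further hypothesis.

\begin{theorem}\label{main}
Let $f$ have a branched fixed point at infinity of degree $d$. There is a set $S\subset[1,\infty)$ of logarithmic density one with the following property. Every sequence in $S$ tending to infinity has a subsequence $(r_j)$ such that, for each $k\geq 0$, the limit
\[ Q_k(x)=\lim_{j\to\infty}\frac{f^k(r_jx)}{M(r_j,f^k)} \]
exists locally uniformly in $\R^n_*$, and there are Zorich maps $Z_0,Z_1,\ldots$ with
\[ Q_k(Z_0(v))=Z_k(\lambda^kv),\qquad v\in\R^n,\ k\geq 0.\]
\end{theorem}

Logarithmic density one means that $\int_{S\cap[1,r]}dt/t\sim\log r$. The conclusion says that, at most scales, the iterates look like coverings between flat orbifolds which expand by the constant factor $\lambda$ at each step.

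One consequence is a crystallographic restriction which does not depend on the dilatation. Let $c(n)$ be the largest order of a finite subgroup of $SL_{n-1}(\Z)$, so that $c(3)=6$.

\begin{corollary}\label{index}
In Theorem \ref{main}, for each $k$ we have $i(x,f^k)\leq c(n)$ whenever $|x|\in S$ is large enough. In particular, a winding map of order greater than $c(n)$ cannot be written as $\psi\circ f\circ\varphi$, with $f$ a uqr map of polynomial type and $\varphi,\psi$ homeomorphisms of $\R^n$.
\end{corollary}

Hence the factorization of Martin and Peltonen cannot be carried out within the class of mappings of polynomial type.

We next decide when there is a true B\"ottcher coordinate. In the plane, a fixed critical point is isolated in the critical set. The following condition replaces this fact.

\begin{definition}
A \emph{dilation flow} is a continuous one-parameter group $(\phi_s)$ of uniformly quasiconformal maps of $\R^n$ which fix $0$ and satisfy $\phi_s(x)\to\infty$ as $s\to\infty$, for $x\neq0$. A \emph{quasiconformal cone} is a relatively closed subset of $\R^n_*$, of topological dimension at most $n-2$, which is invariant under some dilation flow. We say that $f$ satisfies the \emph{cone condition} if, after a quasiconformal change of coordinates near infinity, there is a quasiconformal cone $P$ such that $f(x)\in P$ for all large $x\in B_f\cup P$.
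\end{definition}

For instance, the condition holds in $\R^3$ if the branch values near infinity lie on finitely many rays whose union is mapped into itself.

\begin{theorem}\label{bottcher}
Let $f$ have a branched fixed point at infinity. Then $f$ is quasiconformally conjugate near infinity to a power map if and only if it satisfies the cone condition.
\end{theorem}

The exceptional radii in Theorem \ref{main} do occur, and a topological cone is not enough in Theorem \ref{bottcher}.

\begin{theorem}\label{examples}\leavevmode
\begin{enumerate}
\item For every $n\geq3$ there is a uqr map of polynomial type in $\R^n$ for which the set $S$ cannot contain all large radii, and which is not topologically conjugate to a power map near infinity.
\item For every $B\in SL_2(\Z)$ there is a uqr map $f_B$ of polynomial type and degree $4$ in $\R^3$ whose branch values near infinity lie in an invariant topological cone over four points. The number $|\tr B|$ is an invariant of topological conjugacy near infinity. If $|\tr B|>2$, then $f_B$ is not topologically conjugate to a power map near infinity.
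\end{enumerate}
\end{theorem}

\begin{remark}
Thus a single degree contains infinitely many topologically distinct fixed points, even when the post-branch set is topologically as simple as that of a power map. We do not classify these here.
\end{remark}

Finally we return to linearizers. These are non-constant quasiregular maps $L:\R^n\to\R^n$ with $f(L(x))=L(2x)$. For $d>K$, it is shown in \cite{F} that the order $\limsup_{r\to\infty}(n-1)\log\log M(r,L)/\log r$ lies between $(\log d\pm\log K)/\log 2$.

\begin{theorem}\label{linearizer}
Let $L$ be a linearizer of a uqr map of polynomial type and degree $d\geq2$. Then $\log M(r,L)$ is comparable to $r^{\log\lambda/\log2}$ for large $r$, so the order and lower order equal $\log d/\log 2$. Moreover, for $z$ in a set of positive measure, the maps
\[ v\mapsto \frac{L(2^kz+(2/\lambda)^kv)}{|L(2^kz)|} \]
form a normal family, and each limit is a Zorich map precomposed with an invertible linear map.
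\end{theorem}

The idea of rescaling at a point where an invariant conformal structure is approximately continuous comes from Tukia \cite{Tukia}. Martin and Mayer \cite{MM} combined it with Liouville's theorem to show that a uqr map whose conical points have positive measure is of Latt\`es type, and Section 4 adapts their argument. It works on the Julia set, where the iterates expand, whereas near a branched fixed point they converge. We recover expansion in the cylindrical metric of $\R^n_*$, at some point of almost every level set of a Green function.

Section 2 collects background, and Section 3 constructs the Green function. Theorem \ref{main} and Corollary \ref{index} are proved in Section 4. Sections 5, 6 and 7 prove Theorems \ref{bottcher}, \ref{examples} and \ref{linearizer} respectively.

\section{Preliminaries}

We write $A(a,b)=\{a<|x|<b\}$. The letter $C$ denotes positive constants, and $a\asymp b$ means $a/C\leq b\leq Ca$. Dimension means topological dimension.

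\subsection{Quasiregular maps}

The following facts can be found in \cite{Rickman,Vaisala}. A non-constant quasiregular map $g$ is open, discrete and sense-preserving. It is differentiable with positive Jacobian $J_g$ almost everywhere, and images and preimages of null sets are null. Both $B_g$ and $g(B_g)$ are null sets of dimension at most $n-2$. A closed set of dimension at most $n-2$ separates no domain, and its preimage under $g$ again has dimension at most $n-2$. By Liouville's theorem, a $1$-quasiconformal map of a domain in $\R^n$ is the restriction of a M\"obius map.

Locally bounded families of $K$-quasiregular maps are normal, and their limits are $K$-quasiregular. Suppose that $g_j\to g$ in such a family, with $g$ non-constant. Degree theory gives the following.
\begin{itemize}
\item If $x_j\to x$, then $i(x_j,g_j)\leq i(x,g)$ for large $j$.
\item Every branch point of $g$ is a limit of branch points of the $g_j$.
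\item If $g$ is injective near $x$, then the $g_j$ are eventually injective on a fixed neighbourhood of $x$, and the local inverses converge.
\end{itemize}
The $K$-quasiconformal embeddings of a domain into $\R^n$ form a compact family once we prescribe the image of one point and the diameter of the image of one closed ball. The $K$-quasiconformal maps of $\R^n$ are uniformly quasisymmetric.

\begin{lemma}\label{factor}
Let $g_1,g_2$ be non-constant quasiregular maps and $h$ a homeomorphism with $g_2=g_1\circ h$ or $g_2=h\circ g_1$. Then $h$ is quasiconformal, with dilatation at most $K(g_1)K(g_2)$, on the domain of $g_2$ or the image of $g_1$ respectively.
\end{lemma}

\begin{proof}
Work in a small normal domain, where $g_2$ has bounded multiplicity. In the first case, the $K_O$-inequality and Poletsky's inequality \cite[Chapter II]{Rickman} give
\[ M(\Delta)\leq CM(g_2\Delta)\leq C'M(h\Delta)\]
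for every path family $\Delta$, where $M$ is the modulus. In the second case, let $\widetilde\Delta$ be the family of lifts of $\Delta$ under $g_1$. Then $M(\Delta)\leq CM(\widetilde\Delta)\leq C'M(h\Delta)$. So $h$ is locally quasiconformal, and the chain rule gives the bound.
\end{proof}

\subsection{Crystallographic groups and Zorich maps}

We use Bieberbach's theorems \cite{Wolf}. A discrete group of isometries of $\R^{n-1}$ is crystallographic if it has a fundamental domain of finite measure, or if it is isomorphic to a crystallographic group of $\R^{n-1}$. In that case its translations form a lattice, and its linear parts form a finite group, the \emph{point group}. Every isomorphism between crystallographic groups is conjugation by an affine map.

\begin{lemma}\label{zorichfacts}
Let $Z$ be a Zorich map with group $\Gamma$.
\begin{enumerate}
\item $i(v,Z)\leq c(n)$ for all $v$.
\item The point group of $\Gamma$ fixes no non-zero vector of $\R^{n-1}$.
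\item The formula $Z(v)\mapsto Z(v',v_n+s)$ defines a dilation flow, and $\log|Z|$ has uniformly bounded oscillation on the hyperplanes $\{v_n=t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The local index is the order of the stabilizer of $v$. The stabilizer is sense-preserving and acts faithfully on the lattice, which gives (i).

Let $\Gamma'$ be generated by the elements which have a fixed point. Then $\R^n/\Gamma'\to\R^n/\Gamma$ is an unbranched covering. Since $\R^n_*$ is simply connected, $\Gamma'=\Gamma$. If a unit vector $e$ were fixed by the point group, then $\gamma\mapsto\langle\gamma(0),e\rangle$ would be a homomorphism to $\R$. It would vanish on elements of finite order, hence on $\Gamma'$, but not on the lattice. This proves (ii).

The maps in (iii) are uniformly quasiconformal by Lemma \ref{factor}, and they extend to fix $0$. Their quasisymmetry, applied to the compact set $Z(\{v_n=0\})$, bounds the oscillation.
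\end{proof}

\subsection{The invariant conformal structure}

From now on $f$ has a branched fixed point at infinity of degree $d$. There is a bounded measurable field $\sigma$ of positive definite symmetric matrices of determinant one such that
\begin{equation}\label{invariant}
Df(x)^t\,\sigma(f(x))\,Df(x)=J_f(x)^{2/n}\sigma(x)
\end{equation}
almost everywhere. This is due to Iwaniec and Martin \cite{IM}, and the construction applies to a self-map of a neighbourhood. Indeed, the matrices $J_{f^k}^{-2/n}(Df^k)^tDf^k$ at $x$ form a bounded sequence in the non-positively curved space $SL_n(\R)/SO(n)$, and we take $\sigma(x)$ to be its asymptotic centre. This centre is unique, commutes with isometries and is unchanged by shifting the sequence, which gives \eqref{invariant}. We put $\sigma=I$ where $f$ is not defined.

For disjoint closed sets $X_0,X_1\subset\R^n\cup\{\infty\}$, define
\[ \md(X_0,X_1)=\left(\inf_u\int\langle\sigma^{-1}\nabla u,\nabla u\rangle^{n/2}\right)^{-1/(n-1)},\]
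the infimum being over continuous $u\in W^{1,n}_{loc}$ with $u=0$ on $X_0$ and $u=1$ on $X_1$. This is comparable to the Euclidean modulus. In particular,
\[ \mu(a,b):=\md(\{|x|\leq a\},\{|x|\geq b\})\asymp\log(b/a).\]

We need three standard facts \cite[Chapters 5, 6 and 14]{HKM}. First, the minimizer for $A(a,b)$ is continuous and obeys the strong maximum principle. Second, if $u$ denotes the minimizer multiplied by $\mu(a,b)$, then
\begin{equation}\label{levels}
\md(\{u\leq s\},\{u\geq t\})=t-s,\qquad 0\leq s<t\leq\mu(a,b),
\end{equation}
as one sees by testing the Euler--Lagrange equation with truncations of $u$. Third, by \eqref{invariant}, composition with $f$ preserves solutions of that equation. So if $a$ is large, the preimage of $A(a,b)$ near infinity has a minimizer with $d$ times the energy, and its modulus is $\mu(a,b)/\lambda$.

\section{The Green function}

\begin{lemma}\label{additive}
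For $0<a<b<c$ we have $|\mu(a,c)-\mu(a,b)-\mu(b,c)|\leq C$.
\end{lemma}

\begin{proof}
Let $u$ be as in \eqref{levels} for $A(a,c)$, and let $s$ and $t$ be its minimum and maximum on $\{|x|=b\}$. The maximum principle, \eqref{levels} and monotonicity of the modulus give
\[ s\leq\mu(a,b)\leq t,\qquad \mu(a,c)-t\leq\mu(b,c)\leq\mu(a,c)-s.\]
It remains to bound $t-s$. If $s<s'<t'<t$, then $\{u<s'\}$ and $\{u>t'\}$ are connected open sets which contain $0$ and $\infty$ respectively, and both meet $\{|x|=b\}$. By Teichm\"uller's estimate \cite[Section 11]{Vaisala}, the modulus between them is at most $C$. Hence $t'-s'\leq C$.
\end{proof}

\begin{proposition}\label{green}
There are $R>1$, an increasing function $\rho(r)$ which is bi-Lipschitz as a function of $\log r$, and a continuous function $G$ on $V=\{x\in\R^n:|x|>R\}$, such that $f(V)\subset V$ and
\[ G\circ f=\lambda G,\qquad |G(x)-\rho(|x|)|\leq C,\qquad G(x)\asymp\log|x|.\]
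Moreover, $G\in W^{1,n}_{loc}(V)$ and $G$ is differentiable almost everywhere.
\end{proposition}

\begin{proof}
Restrict $f$ to a normal neighbourhood of infinity. Write $M(r)$ and $m(r)$ for the maximum and minimum of $|f|$ on $\{|x|=r\}$. For large $r$ we have $M(r)\leq Cm(r)$, by \cite[Section II.4]{Rickman}. Fix a large $r_0$ and let $r$ be much larger. The annulus $A(r_0,r)$ contains the preimage of $A(M(r_0),m(r))$ and is contained in the preimage of the closure of $A(m(r_0),M(r))$. Therefore
\[ \mu(M(r_0),m(r))\leq\lambda\mu(r_0,r)\leq\mu(m(r_0),M(r)).\]
By Lemma \ref{additive}, $|\mu(r_0,|f(x)|)-\lambda\mu(r_0,|x|)|\leq C$ for large $|x|$.

Again by Lemma \ref{additive}, $\mu(r_0,r')-\mu(r_0,r)=\mu(r,r')+O(1)$. Choose $b$ large and interpolate the values of $\mu(r_0,\cdot)$ at the points $r_0b^j$ linearly in $\log r$. This gives a function $\rho$ as in the statement, at bounded distance from $\mu(r_0,\cdot)$, and
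\[ |\rho(|f(x)|)-\lambda\rho(|x|)|\leq C.\]
For large $R$ it follows that $f(V)\subset V$, and that $G_k=\lambda^{-k}\rho(|f^k|)$ converges uniformly on $V$ to a function $G$ with the three displayed properties.

Let $X\subset V$ be compact. Then $f^k$ is at most $d^k$-to-one on $X$, and $f^k(X)\subset A(R,\exp(C_X\lambda^k))$. Since $d\lambda=\lambda^n$,
\[ \int_X|\nabla G_k|^n\leq C\lambda^{-nk}\int_X\frac{J_{f^k}}{|f^k|^n}\leq C'_X\,\lambda^{-nk}d^k\lambda^k=C'_X.\]
Hence $G\in W^{1,n}_{loc}$. As $f^k$ is open, each $G_k$ attains its extrema over a compact subdomain on the boundary, and so does $G$. A continuous function in $W^{1,n}_{loc}$ with this property is differentiable almost everywhere \cite[Section VI.4]{Rickman}.
\end{proof}

In particular, uniformly for $x\in V$ and $k\geq0$,
\begin{equation}\label{growth}
\log|f^k(x)|\asymp\lambda^k\log|x|,\qquad |\rho(|f^k(x)|)-\lambda^k\rho(|x|)|\leq C\lambda^k.
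\end{equation}

Call $x\in V$ \emph{good} if $G$ is differentiable at $x$ with $\nabla G(x)\neq0$, and $\sigma$ is approximately continuous at $x$. Good points have positive measure, since $G$ is a non-constant Sobolev function. We cannot claim that almost every point is good, but the following suffices.

\begin{lemma}\label{goodlevels}
For almost every large $t$ there is a good point $x$ with $G(x)=t$.
\end{lemma}

\begin{proof}
Choose a ray on which $G$ is locally absolutely continuous, and at almost every point of which $G$ is differentiable and $\sigma$ is approximately continuous. On this ray $G$ takes all large values. It maps null sets to null sets, and it also maps the set where its derivative along the ray vanishes to a null set.
\end{proof}

\section{Zorich maps as limits}

\subsection{A compact family of Zorich maps}

A \emph{local deck transformation} of a quasiregular map $g$ is a homeomorphism $\tau:W\to W'$, between domains on which $g$ is injective, such that $g\circ\tau=g$. If $g_j\to g$, then convergence of local inverses shows that $\tau$ is locally a uniform limit of local deck transformations of the $g_j$.

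For constants $K_1,C_1\geq1$, let $\ZZ$ be the family of $K_1$-quasiregular maps $Z:\R^n\to\R^n_*$ such that
\begin{itemize}
\item[(Z1)] $\log|Z(v)|$ is within distance $C_1$ of the interval with endpoints $v_n/C_1$ and $C_1v_n$;
\item[(Z2)] every local deck transformation of $Z$ is the restriction of an isometry preserving $v_n$.
\end{itemize}

\begin{lemma}\label{family}
Every $Z\in\ZZ$ is a Zorich map. The family $\ZZ$ is compact, and there is $c>0$ such that every non-trivial translation in the group of a map in $\ZZ$ has length at least $c$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of isometries $\gamma$ which preserve $v_n$ and satisfy $Z\circ\gamma=Z$. It is discrete, since $Z$ is injective on some ball.

Suppose that a local deck transformation is the restriction of the isometry $\gamma$. We claim that $\gamma\in\Gamma$. The set $X=\R^n\setminus(B_Z\cup\gamma^{-1}B_Z)$ is connected and dense. Let $Y\neq\emptyset$ be the interior of the set of $v\in X$ with $Z(\gamma v)=Z(v)$. If $v\in X\cap\overline Y$, then some local deck transformation sends $v$ to $\gamma v$. It agrees with $\gamma$ on a non-empty open subset of $Y$, so by (Z2) it is a restriction of $\gamma$, and $v\in Y$. Hence $Y=X$, proving the claim.

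It follows that $\Gamma$ is transitive on the fibre over each point outside $Z(B_Z)$. Since $Z$ is open and $\Gamma$ is discrete, it is transitive on every fibre. So $Z$ induces an injective open map on $\R^n/\Gamma$.

Let $D\subset\R^{n-1}$ be a measurable fundamental domain for $\Gamma$. By (Z1) there is $b>0$ such that $\log|Z(v',b)|-\log|Z(v',0)|\geq1$ for all $v'$. H\"older's inequality on vertical segments gives
\[ |D|\,b^{1-n}\leq\int_{D\times[0,b]}\bigl|\nabla\log|Z|\bigr|^n\leq K_1\int_{D\times[0,b]}\frac{J_Z}{|Z|^n}.\]
The last integral is finite, because $Z$ maps $D\times[0,b]$ injectively, up to a null set, into a compact subset of $\R^n_*$. Thus $\Gamma$ is crystallographic. By (Z1) the induced map $\R^n/\Gamma\to\R^n_*$ is proper, so it is a homeomorphism.

By (Z1), the family $\ZZ$ is normal and its limits are non-constant. Both conditions pass to limits, so $\ZZ$ is compact. If the groups contained arbitrarily short translations, some limit would be constant on a line, contradicting discreteness.
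\end{proof}

\subsection{Rescaling at a good point}

Let $x$ be good. Choose a linear map $E$ with $\det E>0$ such that $E^t\sigma(x)E$ is a multiple of the identity and $\langle\nabla G(x),Ev\rangle=v_n$. For large $j$ define
\begin{equation}\label{blowup}
r_j=\rho^{-1}(\lambda^jG(x)),\qquad Y_j(v)=\frac{f^j(x+\lambda^{-j}Ev)}{r_j}.
\end{equation}
The domains of the $Y_j$ exhaust $\R^n$.

\begin{proposition}\label{limit}
There are $K_1,C_1$, independent of $x$, such that the sequence $(Y_j)$ is normal and all its limits belong to $\ZZ$.
\end{proposition}

\begin{proof}
The dilatation of $E$ is bounded in terms of $\sigma$, which gives $K_1$. Since $G$ is differentiable at $x$,
\begin{equation}\label{linear}
\lambda^j\bigl(G(x+\lambda^{-j}Ev)-G(x)\bigr)\to v_n
\end{equation}
locally uniformly. By Proposition \ref{green}, the left side differs by at most $C$ from $\rho(r_j|Y_j(v)|)-\rho(r_j)$. As $\rho$ is bi-Lipschitz in $\log r$, the sequence is normal and its limits satisfy (Z1) with a uniform $C_1$.

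Let $Z$ be a limit and $\tau$ a local deck transformation of $Z$. On a small ball $W$, write $\tau=\lim\tau_j$, where $\tau_j$ is a local deck transformation of $Y_j$. Let $\sigma_j(v)$ be $E^t\sigma(x+\lambda^{-j}Ev)E$, normalized to have determinant one. By \eqref{invariant}, $\tau_j$ preserves the conformal structure $\sigma_j$. Hence
\[ |D\tau_j(v)|^n\leq\kappa_j(v)\,\kappa_j(\tau_j(v))\,J_{\tau_j}(v),\]
where $\kappa_j\geq1$ is the $(n/2)$-th power of the ratio of the extreme eigenvalues of $\sigma_j$.

The $\kappa_j$ are uniformly bounded, and they tend to $1$ locally in measure because $\sigma$ is approximately continuous at $x$. A change of variables gives $\int_W(\kappa_j\circ\tau_j-1)J_{\tau_j}\to0$. After shrinking $W$, the Jacobians $J_{\tau_j}$ are equi-integrable by Gehring's higher integrability theorem, so also $\int_W(\kappa_j-1)J_{\tau_j}\to0$. Therefore
\[ \int_W|D\tau|^n\leq\liminf\int_W|D\tau_j|^n\leq\lim\int_WJ_{\tau_j}=\int_WJ_\tau.\]
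Thus $\tau$ is $1$-quasiconformal, and so it is M\"obius.

Points with the same image under $f^j$ have the same value of $G$. Applying \eqref{linear} to $v$ and $\tau_j(v)$, we obtain $(\tau v)_n=v_n$. So the last row of the conformal matrix $D\tau$ is a unit vector, and $\tau$ is an isometry. This is (Z2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For large $r$ and $k\geq0$, put
\[ f_{r,k}(y)=\frac{f^k(ry)}{\rho^{-1}(\lambda^k\rho(r))}.\]
These maps are defined on any given compact subset of $\R^n_*$ once $r$ is large. By \eqref{growth}, for fixed $k$ they are locally bounded away from $0$ and $\infty$, and so form a normal family.

Let $\mathcal Q$ be the set of sequences $(Q_k)_{k\geq0}$ of self-maps of $\R^n_*$ for which there are $Z_k\in\ZZ$ with $Q_k(Z_0(v))=Z_k(\lambda^kv)$. By Lemma \ref{family}, $\mathcal Q$ is closed under locally uniform convergence of each term. Choose a bounded metric for this convergence, and let $\delta(r)$ be the distance from $(f_{r,k})_{k\geq0}$ to $\mathcal Q$. For this purpose extend $f_{r,k}$ to be constant along rays in $\{|y|\leq2R/r\}$, so that $\delta$ is continuous.

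If $x$ is good, then in the notation of \eqref{blowup},
\begin{equation}\label{tower}
f_{r_j,k}(Y_j(v))=Y_{j+k}(\lambda^kv).
\end{equation}
By Proposition \ref{limit} and a diagonal argument, every limit of $(f_{r_j,k})_{k\geq0}$ lies in $\mathcal Q$. Hence $\delta(r_j)\to0$. Lemma \ref{goodlevels} now shows that
\[ \delta(\rho^{-1}(\lambda^jt))\to0\quad\text{for almost every large }t.\]
By dominated convergence, the mean of $\delta\circ\rho^{-1}$ over $[\lambda^jt_0,\lambda^{j+1}t_0]$ tends to zero for a fixed large $t_0$. Since $\rho$ is bi-Lipschitz in $\log r$, the logarithmic means of $\delta$ tend to zero. A non-negative function with this property tends to zero along some set $S$ of logarithmic density one.

Every limit of $(f_{r,k})_{k\geq0}$ as $r\to\infty$ in $S$ therefore lies in $\mathcal Q$. Normalizing by $M(r,f^k)$ instead changes the $k$-th term by a factor bounded above and below, and a positive multiple of a Zorich map is a Zorich map.
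\end{proof}

\begin{proof}[Proof of Corollary \ref{index}]
By Lemma \ref{zorichfacts}, each limit $Q_k$ satisfies
\[ i(Z_0(v),Q_k)\leq i(\lambda^kv,Z_k)\leq c(n).\]
If the first assertion failed at points $x_j\to\infty$, rescaling by $r_j=|x_j|$ would give a limit $Q_k$ with a point of larger index. A winding map of order $l$ has index $l$ on an unbounded connected set, and the same would be true of $f$. Such a set meets every large sphere, so $l\leq c(n)$.
\end{proof}

\section{The B\"ottcher coordinate}

In this section we prove Theorem \ref{bottcher}. Suppose first that $Q\circ Z=Z\circ\hA$ is a power map. The set $P=Z(B_Z)$ is invariant under the flow of Lemma \ref{zorichfacts}, so it is a quasiconformal cone. If $Z(v)\in B_Q\cup P$, then $Q\circ Z$ is branched at $v$. Hence $\hA v\in B_Z$ and $Q(Z(v))\in P$. So the cone condition is necessary.

For the converse, let $P$ and $(\phi_s)$ be as in the cone condition. Increase $R$ so that $f(V\cap(B_f\cup P))\subset P$, and put $\Omega=\R^n_*\setminus P$. Then $V\cap f^{-1}(\Omega)\subset\Omega$, and all branch values of $f^k|_V$ lie in $P$. For each $k$ there is $R_k$ such that $f^k|_V$ is a covering of degree $d^k$ over $\Omega\cap\{|y|>R_k\}$. Lifts under $f^k$ will always mean lifts to $V$.

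By quasisymmetry, $\phi_s\to\infty$ locally uniformly on $\R^n_*$ as $s\to\infty$, and $\inf_{s\geq0}|\phi_s(y)|\to\infty$ as $y\to\infty$. We will use the flow to carry loops out to the scales where $f$ is close to a power map.

\subsection{Monodromy}

Fix a good point and use the notation \eqref{blowup}. Choose $s_j$ with $|\phi_{s_j}(e_1)|=r_j$, where $e_1$ is a unit vector. Pass to a subsequence of $j$ along which $Y_{j-k}\to Z_{-k}\in\ZZ$ for every $k\geq0$, and $\phi_{s_j}/r_j$ converges to a quasiconformal map $h$. Then
\[ Z=h^{-1}\circ Z_0=\lim\phi_{s_j}^{-1}(r_jY_j)\]
is a Zorich map. Its branch values lie in $P$, since this is true of the approximating maps. If $\Gamma$ is its group, then $Z:Z^{-1}(\Omega)\to\Omega$ is a connected regular covering with group $\Gamma$. Call a loop in $\Omega$ \emph{trivial} if its lifts under $Z$ are closed.

Let $\Gamma^k$ be the group of the Zorich map $v\mapsto Z_{-k}(\lambda^{-k}v)$, and use this map to identify $\R^n/\Gamma^k$ with $\R^n_*$. By \eqref{tower},
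\[ \Gamma=\Gamma^0\supset\Gamma^1\supset\Gamma^2\supset\cdots.\]
Also by \eqref{tower}, the maps $y\mapsto\phi_{s_j}^{-1}(f^k(r_{j-k}y))$ converge to the projection $\R^n/\Gamma^k\to\R^n/\Gamma$, where the target is identified with $\R^n_*$ by $Z$. In the same way, $y\mapsto f^{k-1}(r_{j-k}y)/r_{j-1}$ converges to the projection $\R^n/\Gamma^k\to\R^n/\Gamma^1$. These maps are uniformly proper by \eqref{growth}, so degrees are preserved in the limit. By Lemma \ref{family}, non-trivial translations in $\Gamma^k$ have length at least $c\lambda^k$.

\begin{lemma}\label{loops}
There is a punctured neighbourhood $V'\subset V$ of infinity such that a path $\alpha$ in $V'\cap f^{-1}(\Omega)$ is a trivial loop if and only if $f\circ\alpha$ is a trivial loop.
\end{lemma}

\begin{proof}
Say that a loop $\gamma$ in $\Omega$ is \emph{$k$-closed} if, for large $s$, all lifts of $\phi_s\circ\gamma$ under $f^k$ are closed. By homotopy lifting, this depends only on the free homotopy class of $\gamma$ in $\Omega$. If $\gamma$ lies far enough out, depending only on $k$, it can be tested on $\gamma$ itself.

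Let $\widetilde\gamma$ be a lift of $\gamma$ under $Z$, from $v$ to $g(v)$, where $g\in\Gamma$. The lifts of $\gamma$ to $\R^n/\Gamma^k$ are the projections of the paths $a\circ\widetilde\gamma$ with $a\in\Gamma$. Such a lift is closed exactly when $aga^{-1}\in\Gamma^k$. For fixed $k$, the lifts of $\phi_{s_j}\circ\gamma$ under $f$ and $f^k$ converge, after rescaling, to the lifts of $\gamma$ to $\R^n/\Gamma^1$ and $\R^n/\Gamma^k$. For large $j$ they are closed exactly when their limits are. We deduce two statements.
\begin{itemize}
\item[(a)] A trivial loop is $k$-closed for every $k$.
\item[(b)] If $\gamma$ is not trivial, there is $k$ such that, for large $s$, every lift of $\phi_s\circ\gamma$ under $f$ has a lift under $f^{k-1}$ which is not closed. In particular, $\gamma$ is not $k$-closed.
\end{itemize}
Statement (a) is the case where $g$ is the identity. For (b), consider a lift of $\gamma$ to $\R^n/\Gamma^1$. If it is not closed, neither are its further lifts. If it is closed, it corresponds to a conjugate $g_1\in\Gamma^1$ of $g$. The normal closure of $g_1$ in $\Gamma^1$ contains a non-trivial translation, namely $g_1$ itself or its commutator with a suitable translation. This translation is not in $\Gamma^k$ for large $k$. Hence some $\Gamma^1$-conjugate of $g_1$ is not in $\Gamma^k$, which gives a non-closed lift over the given one. There are only $d$ lifts to consider, so one $k$ serves for all. Homotopy lifting passes from $s=s_j$ to all large $s$, and (b) follows.

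Choose $V'$ so that $|\phi_s(f(x))|>R_1$ for $x\in V'$ and $s\geq0$. We may assume that $\gamma=f\circ\alpha$ is a loop. Lift the homotopy $\phi_s\circ\gamma$ under $f$ to paths $\alpha_s$, with $\alpha_0=\alpha$. These lie in $\Omega$, tend to infinity, and are either all closed or all non-closed.

If $\gamma$ is trivial, then by (a) the $\alpha_s$ are closed, and for each $k$ their lifts under $f^k$ are closed when $s$ is large. So $\alpha$ is $k$-closed for every $k$, and it is trivial by (b). Conversely, if $\alpha$ is a trivial loop, then so is $\alpha_s$. By (a), for each $k$ all its lifts under $f^{k-1}$ are closed when $s$ is large. Hence $\gamma$ is trivial by (b).
\end{proof}

\subsection{Lifting $f$}

Let $H=\{v_n>t_0\}$, with $t_0$ so large that $Z(H)\subset V'$ and $\log|Z(v)|\asymp v_n$ on $H$. The latter is possible by (Z1) and the H\"older continuity of $h$ and $h^{-1}$ at infinity. Since $|f(y)|/|y|\to\infty$, Lemma \ref{zorichfacts}(iii) allows us to assume also that $f(Z(H))\subset Z(H)$.

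\begin{lemma}\label{lift}
There is an embedding $F:H\to H$ with $Z\circ F=f\circ Z$. Its iterates are uniformly quasiconformal and satisfy
\begin{equation}\label{height}
(F^kv)_n\asymp\lambda^kv_n.
\end{equation}
There is an affine map $A$ of $\R^{n-1}$ such that $A\Gamma A^{-1}\subset\Gamma$ and $F\circ\gamma=A\gamma A^{-1}\circ F$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Let $H^\circ$ be the set of $v\in H$ with $f(Z(v))\in\Omega$. Its complement in $H$ has dimension at most $n-2$. By Lemma \ref{loops}, a path $\beta$ in $H^\circ$ is closed if and only if the lift of $f\circ Z\circ\beta$ under $Z$ is closed. Hence $f\circ Z$ lifts to an injective, sense-preserving local homeomorphism $F:H^\circ\to H$.

Let $a\in H$ and let $W$ be a small ball about $a$. Then $W\cap H^\circ$ is connected. So its image under $F$ lies in a single component of the preimage under $Z$ of a small ball about $f(Z(a))$. These components are small, and so $F$ extends continuously to $H$. The extension is discrete, since $f\circ Z$ is. Its local degree is $1$ everywhere, as one computes over points of $Z^{-1}(\Omega)$. Hence it is open. It is then injective, because it is injective over the dense set $Z^{-1}(\Omega)$.

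We have $Z\circ F^k=f^k\circ Z$. Lemma \ref{factor} bounds the dilatation of $F^k$, and \eqref{growth} gives \eqref{height}. For $\gamma\in\Gamma$, the map $F\circ\gamma$ is another lift of $f\circ Z$. So $F\circ\gamma=\theta(\gamma)\circ F$ for some $\theta(\gamma)\in\Gamma$. The homomorphism $\theta$ is injective, and Bieberbach's theorems provide $A$.
\end{proof}

We will use the following observation several times. Suppose that an embedding $\Phi:H\to\R^n$ conjugates $\Gamma$ to a crystallographic group, and that $av_n/C\leq(\Phi v)_n\leq Cav_n$. Then
\begin{equation}\label{halfspace}
\Phi(H)\supset\{v_n>2Cat_0\}.
\end{equation}
Indeed, $\Phi(\{v_n\geq2t_0\})$ is closed and contains points of arbitrarily large height, while its boundary has height at most $2Cat_0$.

In particular, $F$ induces a homeomorphism between neighbourhoods of the upper ends of $\R^n/\Gamma$ and $\R^n/A\Gamma A^{-1}$. Writing $A_0$ for the linear part of $A$, we obtain
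\[ d=[\Gamma:A\Gamma A^{-1}]=|\det A_0|.\]

\subsection{Linearizing the lift}

Fix $p\in H$ with $\overline{B(p,1)}\subset H$, and let $c_k$ be the diameter of $F^k(B(p,1))$.

\begin{lemma}\label{similarity}
We have $c_k\asymp\lambda^k$. After a linear change of the variable $v'$, the group $\Gamma$ still consists of isometries and $A$ is a similarity of ratio $\lambda$.
\end{lemma}

\begin{proof}
The maps $(F^k-F^k(p))/c_k$ lie in a compact family of quasiconformal embeddings. For $w$ in the lattice of $\Gamma$ we have $F^k(v+w)=F^k(v)+A_0^kw$. So if a subsequence converges to $\Phi$, then $A_0^k/c_k$ converges along it to a linear map $N$, with $\Phi(v+w)=\Phi(v)+Nw$.

If $N$ were singular, there would be lattice vectors $w_i\to\infty$ with $Nw_i\to0$. Then $\Phi(p+w_i)\to\Phi(p)$, which is impossible for an embedding. Hence the matrices $A_0^k/c_k$ lie in a compact set of invertible matrices. Taking determinants gives $c_k\asymp\lambda^k$.

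Thus $A_0/\lambda$ generates a bounded group. It normalizes the finite point group of $\Gamma$, so together they generate a bounded group, which preserves an inner product.
\end{proof}

Make this change of variable, and put $\hA(v)=(Av',\lambda v_n)$.

\begin{proof}[Completion of the proof of Theorem \ref{bottcher}]
The uniformly quasiconformal embeddings $\Psi_k=\hA^{-k}\circ F^k$ commute with $\Gamma$. They satisfy $(\Psi_kv)_n\asymp v_n$, and $\Psi_k(B(p,1))$ has diameter comparable to $1$. It follows that $|\gamma\Psi_k(p)-\Psi_k(p)|=|\Psi_k(\gamma p)-\Psi_k(p)|$ is bounded in $k$, for each $\gamma\in\Gamma$. If $\Psi_k(p)$ were unbounded, a limit of its directions would be a horizontal unit vector fixed by the point group. This contradicts Lemma \ref{zorichfacts}(ii). So a subsequence converges to a quasiconformal embedding $\Psi:H\to\R^n$ which commutes with $\Gamma$ and satisfies $(\Psi v)_n\asymp v_n$.

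Suppose that $v,w\in H$ and $F^lw=\gamma F^lv$, where $l\geq0$ and $\gamma\in\Gamma$. For $k\geq l$ we then have $F^kw=\hA^{k-l}\gamma\hA^{l-k}F^kv$. Applying $\hA^{-k}$ and passing to the limit gives
\begin{equation}\label{deck}
\Psi(w)=\hA^{-l}\gamma\hA^{l}\,\Psi(v).
\end{equation}
By \eqref{height} and \eqref{halfspace} there is $t_1$, independent of $l$ and $\gamma$, such that a point $w$ of this kind exists whenever $v_n>t_1$.

Let $\widetilde F=\Psi\circ F\circ\Psi^{-1}$. For $l\geq1$, apply \eqref{deck} to $v,w,l$ and then to $F(v),F(w),l-1$. We find that, on a fixed upper half-space,
\[ \widetilde F\circ\tau=\hA\tau\hA^{-1}\circ\widetilde F\qquad\text{for all }\tau\in\bigcup_{l\geq1}A^{-l}\Gamma A^l.\]
This union contains $\Gamma$ and a dense set of horizontal translations. Hence $\hA^{-1}\circ\widetilde F$ commutes with all horizontal translations, and it acts on the variable $v'$ by a translation which may depend on $v_n$. It also commutes with $\Gamma$, so this translation is zero by Lemma \ref{zorichfacts}(ii). Thus
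\[ \widetilde F(v)=(Av',\psi(v_n))\]
for large $v_n$, with $\psi$ continuous and increasing.

By \eqref{height} we have $\psi^k(t)\asymp\lambda^kt$, and so $\psi(t)>t$ for large $t$. The iterates of $\widetilde F$ are uniformly quasiconformal and $A$ is a similarity. Therefore $\psi^k$ is absolutely continuous, with $(\psi^k)'\asymp\lambda^k$ uniformly in $k$. For a large $t_2$, let $\chi$ map $[t_2,\psi(t_2)]$ affinely onto $[1,\lambda]$, and extend it to $[t_2,\infty)$ by $\chi\circ\psi=\lambda\chi$. The derivative estimate shows that $\chi$ is bi-Lipschitz.

The map $\Theta=(\mathrm{id}\times\chi)\circ\Psi$ is quasiconformal on an upper half-space, commutes with $\Gamma$ and conjugates $F$ to $\hA$. It descends through $Z$ to a homeomorphism between punctured neighbourhoods of infinity, which is quasiconformal by Lemma \ref{factor}. This homeomorphism conjugates $f$ to the map $Q$ defined by $Q\circ Z=Z\circ\hA$. Finally, $Q$ is uqr, as is every solution of such an equation \cite{Mayer,FMac}.
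\end{proof}

\section{Examples}

We start from one of Mayer's maps. Let $\Gamma$ be the sense-preserving subgroup of the group generated by the reflections in the hyperplanes $\{v_i=l\}$, where $1\leq i\leq n-1$ and $l\in\Z$. The quotient $\R^{n-1}/\Gamma$ is the double of a cube, which we identify with the unit sphere by a bi-Lipschitz map. Let $p$ be the self-map of this sphere induced by $v'\mapsto2v'$. Writing $(\theta,t)$ for the point $e^t\theta$, the map
\[ Q(\theta,t)=(p(\theta),2t)\]
is a power map of degree $2^{n-1}$.

\begin{proof}[Proof of Theorem \ref{examples}]
(i) Let $a$ be a branch point of $p$. Choose a quasiconformal map $\varphi$ which is the identity outside $\{|t|<1\}$ and sends $(p(a),0)$ to $(a,0)$. Fix $q$ with $2^q>c(n)$. Choose disjoint closed intervals $I_j\subset(1,2)$ with centres $b_j$, and integers $k_j\to\infty$ such that $2^{k_j}I_j$ has length at least $2$.

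Let $\Phi$ be the translate of $\varphi$ on each of the disjoint slabs
\[ \{|t-2^{k_j+l}b_j|\leq1\},\qquad j\geq1,\ 1\leq l\leq q,\]
and the identity elsewhere. Put $f=\Phi\circ Q$. The sets $\{t\in\bigcup_{k\in\Z}2^kI_j\}$ are disjoint, and each is invariant under $Q$ and $\Phi$. So an orbit meets at most $q$ slabs. Locally, each iterate of $f$ is therefore a composition of at most $q+1$ iterates of $Q$ and at most $q$ translates of $\varphi$. Hence $f$ is uqr.

The points $x_j=(a,2^{k_j}b_j)$ satisfy $f^l(x_j)=(a,2^{k_j+l}b_j)$ for $l\leq q$, and all of these are branch points. Thus $i(x_j,f^q)\geq2^q>c(n)$. By Corollary \ref{index}, $|x_j|\notin S$ for large $j$. Iterates of a power map have index at most $c(n)$ on $\R^n_*$, so there is no conjugacy.

(ii) Now $n=3$ and $\Gamma=\{v'\mapsto\pm v'+w:w\in2\Z^2\}$. The matrix $B$ induces a sense-preserving piecewise linear homeomorphism $b$ of the sphere $\R^2/\Gamma$, which commutes with $p$. Choose a piecewise linear isotopy $\beta_s$, $0\leq s\leq1$, from the identity to $b^{-1}$. Put $s(t)=\min\{1,t-2^k\}$ for $2^k\leq t<2^{k+1}$ and $k\geq0$. Define $f_B=Q$ for $t\leq1$, and
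\[ f_B(\theta,t)=\bigl(\beta_{s(2t)}\circ p\circ\beta_{s(t)}^{-1}(\theta),\,2t\bigr),\qquad t\geq1.\]
This is continuous across the spheres $\{t=2^k\}$, because $b^{-1}pb=p$.

The map $\Xi(\theta,t)=(\beta_{s(t)}(\theta),t)$ is uniformly bi-Lipschitz, for the cylindrical metric, on the slabs $\{2^k<t<2^{k+1}\}$. Away from a locally finite family of spheres, each iterate of $f_B$ is locally of the form $Q^l$ or $\Xi\circ Q^{l'}\circ\Xi^{-1}\circ Q^l$. Hence $f_B$ is uqr.

Let $\xi_t=\beta_{s(t)}\circ b^{-k}$ for $2^k\leq t<2^{k+1}$. This depends continuously on $t$. On $\{t\geq1\}$, the homeomorphism $(\theta,t)\mapsto(\xi_t(\theta),t)$ conjugates
\[ g_B(\theta,t)=(p\circ b(\theta),2t)\]
to $f_B$. The branch values of $g_B$ lie on the rays through the four cone points of $\R^2/\Gamma$, and the union of these rays is forward invariant.

For $g_B$ or a power map in $\R^3$, consider a point $y$ far out. For large $k$, the largest index of the $k$-th iterate over $y$ is the order of the stabilizer over $y$, because only boundedly many preimages are singular points of the quotient. So a topological conjugacy near infinity between two such maps preserves the singular rays and their orders. It therefore lifts to the double covers branched over the four rays, which are products of a torus and an interval. On first homology, the lift of $g_B$ acts by $\pm2B$, and the lift of a power map acts by a similarity. Thus $|\tr B|$ is a conjugacy invariant. If $|\tr B|>2$, the eigenvalues of $2B$ have different moduli, and so $2B$ is not conjugate to a similarity.
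\end{proof}

\section{Poincar\'e linearizers}

\begin{proof}[Proof of Theorem \ref{linearizer}]
By Rickman's theorem \cite{Rickman}, $L$ omits only finitely many values. Choose $r_0$ with $M(r_0,L)>R$. Since $L(2^kx)=f^k(L(x))$, the maximum principle and \eqref{growth} give
\[ \log M(2^kr_0,L)\asymp\lambda^k.\]
As $M(r,L)$ is increasing, $\log M(r,L)\asymp r^{\log\lambda/\log2}$ for large $r$. Since $(n-1)\log\lambda=\log d$, the order and lower order are as claimed.

Good points have positive measure, and $L$ maps null sets to null sets. So there is a set of positive measure of points $z$ at which $L$ has an invertible derivative and $x=L(z)$ is good. For such a point,
\[ L(2^kz+(2/\lambda)^kv)=f^k(L(z+\lambda^{-k}v))=r_kY_k\bigl(E^{-1}DL(z)v+o(1)\bigr)\]
locally uniformly in $v$, in the notation of \eqref{blowup}. Also $|L(2^kz)|=|f^k(x)|\asymp r_k$ by Proposition \ref{green}. The result now follows from Proposition \ref{limit} and Lemma \ref{family}.
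\end{proof}

\end{document}
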